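\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6.6in, 9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The growth exponent and the degree distribution of the random friend tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random friend tree, also called the isotropic redirection model, each new
vertex is joined to a uniform neighbor of a uniform vertex. Almost all vertices
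of this tree are leaves. Krapivsky and Redner predicted that the number of the
remaining vertices grows like $n^\mu$ for a non-trivial exponent $\mu$, that
this number is not self-averaging, and that the degrees of these vertices follow
a power law with exponent $1+\mu<2$. Addario-Berry et al.\ proved that the
number lies between $n^{0.1}$ and $n^{0.9}$.

We prove the three predictions. There is a deterministic
$\mu\in[\sqrt2-1,\,0.77]$ such that the number of non-leaves, divided by
$n^\mu$, converges almost surely to a strictly positive, non-constant random
variable. The proportion of non-leaves having degree $k$ converges to a constant
of exact order $k^{-1-\mu}$. We also show that every degree is either bounded or
linear in $n$, and that the linear degrees obey a Zipf law.

The proof starts from the strict positivity of the rescaled limit of a
self-reinforced degree, in a form that is uniform over the behavior of the
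neighbors. This yields a renewal structure, although the tree has no branching
property.
\end{abstract}

\maketitle

\section{Introduction}

Heavy-tailed popularity is commonly explained by reinforcement: what has been
chosen often is more likely to be chosen again. For networks, the reference
model is preferential attachment \cite{BA}, in which a newcomer has to know all
the degrees. \emph{Local} rules are more plausible. When the newcomer picks a
uniform vertex and is redirected to its parent with a fixed probability, affine
preferential attachment is recovered \cite{KR01}. When the redirection ignores
the orientation of the edges, the outcome is very different.

The \emph{random friend tree} is the basic model of this second kind. The
newcomer picks a uniform vertex, is introduced to one of its neighbors
(friends), chosen uniformly, and connects to that neighbor. It is the one-step
case of the random walk attachment of Saram\"aki and Kaski \cite{SK}. Cannings
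and Jordan \cite{CJ} proved that the proportion of leaves tends to one. The
interest therefore lies in the \emph{core}, that is, the set of non-leaves.

Krapivsky and Redner \cite{KR17} studied the core by simulation and scaling
arguments. They predicted that its size $X_n$ is of order $n^\mu$ with
$\mu\approx0.566$, that $X_n/n^\mu$ remains random, and that the fraction of the
core having degree $k$ decays like $k^{-1-\mu}$. The closest rigorous work is by
Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi \cite{ABD}.
Among other things, they proved that the rescaled degrees converge, that every
edge has an endpoint of linear degree (a \emph{hub}), and that $X_n$ lies
between $n^{0.1}$ and $n^{0.9}$. They left open the existence of the exponent,
the convergence of $X_n/n^\mu$ and the limiting degree distribution. We are not
aware of a later solution.

The obstacle is the interaction. Preferential attachment trees can be embedded
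in branching processes \cite{RTV}, to which Nerman's theorem \cite{Ner} applies.
In the friend tree, the growth rate of a vertex depends on the degrees of all
its neighbors. Parents influence children, children influence parents, and no
closed equation for the degree counts is available.

Our starting point is an idea of Aletti, Crimaldi and Ghiglietti \cite{ACG}, who
study an innovation process in which the popularity of a feature grows by
self-reinforcement plus an interaction term. In their low-interaction regime
they treat the interaction as a remainder and prove that the rescaled popularity
has a \emph{strictly positive} limit. The argument \cite[Theorem~B.3]{ACG},
which builds on a lemma from \cite{PV}, has two steps: first a rough growth
bound, and then, by means of it, the summability of the errors on the
logarithmic scale. We carry out these two steps for the degree of a vertex,
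pathwise and uniformly over the interaction. The influence of a vertex on a
neighbor is the inverse of its degree. Positivity of the limit therefore makes
the total influence finite, and with positive probability a parent never
influences a given child. The subtree of such a child is autonomous.

Two more ingredients are needed. The first, Proposition~\ref{prop-gap}, says
that lines of descent without an autonomous subtree are exponentially
negligible. It is in the spirit of Kesten's pattern theorem \cite{Kes} and of
the separation of masses in Ornstein--Zernike theory \cite{CC}; regeneration
events that look into the future are familiar from \cite{SZ}. The second,
Theorem~\ref{thm-general}, deals with the fact that an autonomous subtree still
acts on the rest of the tree, and so on the birth times of the later subtrees.
It adapts the $L^p$ martingale estimates used for branching random walks
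\cite{Big} to birth times that are only predictable.

Section~\ref{sec-model} presents the model and summarizes the results.
Section~\ref{sec-prel} constructs the process in continuous time and describes
its renewal structure. Section~\ref{sec-global} treats the size of the core and
its degree distribution, Section~\ref{sec-specific} treats the individual
degrees, and Section~\ref{sec-final} lists what remains open. The longer proofs
are in Appendices~\ref{app-lemmas}--\ref{app-proofs}, and the external results
that we use are stated in Appendix~\ref{app-recalls}.

\section{Notation, model, and overview of the results}\label{sec-model}

\subsection{Notation}
Let $\UU$ be the set of finite words $v=i_1\cdots i_n$ of positive integers,
with root $\varnothing$. We write $|v|=n$ and $v_j=i_1\cdots i_j$, and we call
$vi$ the $i$-th child of $v$. The $L^p$ norm is $\|\cdot\|_p$. The letter $C$
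denotes a finite constant that may change from line to line. In almost sure
statements, the constant in $O(\cdot)$ may be random. We set $e^{-\infty}=0$ and
$x/0=\infty$ for $x>0$.

\subsection{The model}
The tree $\cT_2$ consists of the edge $\{1,2\}$. Given $\cT_n$, choose a uniform
vertex of $\cT_n$, then a uniform neighbor of it, and join the new vertex $n+1$
to this neighbor. The result is $\cT_{n+1}$. Let $D_{n,i}$ be the degree of $i$
in $\cT_n$, and set
\[
X_{n,k}=\#\{i\le n: D_{n,i}=k\},\qquad X_n=\sum_{k\ge2}X_{n,k}.
\]

\subsection{Overview of the results}
Table~\ref{table} collects the almost sure asymptotics. One deterministic
exponent $\mu$ and one random variable $W$ govern all the counts. The constant
$b$ is the same in the third and in the last row, so the power law of the fixed
degrees matches that of the linear degrees. In the language of innovation
processes, the first row is a Heaps law and the last is the corresponding Zipf
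law.

\begin{table}[htbp]
\caption{Asymptotic behavior of the random friend tree. The quantities $\mu$,
$p_k$, $b$ are deterministic. The random variable $W$ is strictly positive and
not constant.}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
Quantity & Behavior & Theorem\\ \hline
$X_n$ & $Wn^\mu+O(n^{\mu-\eta})$ & \ref{thm-core}\\
$X_{n,k}/X_n$, $k\ge2$ & $\to p_k$ & \ref{thm-degrees}\\
$p_k$, as $k\to\infty$ & $\sim\mu b\,k^{-1-\mu}$ & \ref{thm-degrees}\\
$D_{n,i}$ & bounded, or $\sim H_in$ with $H_i>0$ & \ref{thm-dichotomy}\\
$\#\{i:H_i>x\}$, as $x\downarrow0$ & $\sim bWx^{-\mu}$ & \ref{thm-hubs}\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec-prel}

\subsection{The process in continuous time}
We use the embedding of \cite{AK}. Start at time $0$ from $\cT_3$, which is a
path. Each vertex, at rate one, picks a uniform neighbor and attaches a new leaf
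to it. The jump chain is $(\cT_n)_{n\ge3}$. The number $N(t)$ of vertices is a
Yule process, so $e^{-t}N(t)\to\zeta\in(0,\infty)$ a.s.

Label the center of $\cT_3$ by $\varnothing$. When a leaf attached to a core
vertex $v$ receives a neighbor, it enters the core, and we say that a child of
$v$ is \emph{born}. The children are labelled $v1,v2,\dots$ in order of birth.
Let $\sigma_v\in[0,\infty]$ be the birth time of $v\in\UU$. For $t\ge\sigma_v$,
let $d_v(t)$, $c_v(t)$ and $L_v(t)$ be the degree of $v$, its number of children
and its number of adjacent leaves. At birth $d_v=2$ and $c_v=0$. We have
$L_v=d_v-1-c_v$, except that $L_\varnothing=d_\varnothing-c_\varnothing$. If $u$
is the parent of $v$, then
\begin{equation}\label{eq-rates}
c_v\to c_v+1\ \text{ at rate }\ \frac{L_v}{d_v},\qquad
d_v\to d_v+1\ \text{ at rate }\ L_v+\frac1{d_u}+\sum_{i\le c_v}\frac1{d_{vi}}.
\end{equation}
The term $1/d_u$ is absent for the root. In the second rate, $L_v$ is the
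self-reinforcement and the other terms are the interaction.

We realize \eqref{eq-rates} from i.i.d.\ \emph{noises} $\omega_v$, $v\in\UU$.
The noise $\omega_v$ has the following independent components: the points
$\Gamma_{v,1}<\Gamma_{v,2}<\cdots$ of a unit Poisson process on $(0,\infty)$;
standard exponential variables $E_{v,d}$, $d\ge2$; and two unit Poisson
processes $\Pi_v,\Pi'_v$ on $(0,\infty)^2$. The \emph{clock} of $v$ is
$\theta_v(t)=\int_{\sigma_v}^tL_v(s)/d_v(s)\,ds$. The rules are:
\begin{itemize}
\item[(R1)] the child $vi$ is born when $\theta_v$ reaches $\Gamma_{v,i}$;
\item[(R2)] the degree jumps from $d$ to $d+1$ when $\theta_v$ has advanced by
$E_{v,d}/d$ since the degree became $d$;
\item[(R3)] the degree also jumps by one at time $\sigma_v+s$ if $\Pi_v$ has a
point $(s,y)$ with $y\le1/d_u$, or if $\Pi'_v$ has a point $(s,y)$ with
$y\le\sum_{i\le c_v}1/d_{vi}$. The thresholds are evaluated just before that
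time.
\end{itemize}
By lack of memory, these rules give the rates \eqref{eq-rates}. The clocks have
speed at most one, so
\begin{equation}\label{eq-sigma}
\sigma_v\ge\sum_{j=1}^n\Gamma_{v_{j-1},i_j}\qquad\text{for }v=i_1\cdots i_n.
\end{equation}

We call this process the \emph{original version}. In the \emph{planted version}
the rules are the same, but $L_\varnothing=d_\varnothing-1-c_\varnothing$. Thus
one of the two initial neighbors of the root is an inert parent, which neither
gives nor receives leaves. Neither version uses $\Pi_\varnothing$. Unless a
version is specified, our notation and statements refer to both.

Let $\tau_{v,k}$ be the time at which $d_v$ reaches $k$, and let
$\cO_v=\sigma(\omega_w:w\ne v)$. The time $\sigma_v$ is $\cO_v$-measurable.
Given $\cO_v$, the vertex $v$ still jumps at the rates \eqref{eq-rates}, and the
second of them is at most $d_v$. Hence, after $\sigma_v$, the process
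$e^{-t}d_v(t)$ is a supermartingale and $d_v$ is dominated by a Yule process.
Let $\xi_v=\lim_te^{-t}d_v(t)$, with $\xi_v=0$ if $v$ is never born. Then
$ke^{-\tau_{v,k}}\to\xi_v$ a.s. On $\{\sigma_v<\infty\}$ we have, for $q>0$,
\begin{equation}\label{eq-yule}
\EE[e^{\sigma_v}\xi_v\mid\cO_v]\le2,\qquad
\EE\big[(ke^{\sigma_v-\tau_{v,k}})^q\mid\cO_v\big]
\le k^q\prod_{j=2}^{k-1}\frac j{j+q}\le C_q .
\end{equation}
For $t\in\RR$ we consider the non-decreasing processes
\[
Z_k(t)=\#\{v:\tau_{v,k}\le t\}\quad(k\ge2),\qquad Z_*(t)=\#\{v:\xi_v>e^{-t}\}.
\]
In both versions $N$ is dominated by a Yule process, so
$N^*=\sup_te^{-t}N(t)\in L^2$. The degrees add up to less than $2N(t)$, so
$\sum_v\xi_v\le2N^*$. Therefore
\begin{equation}\label{eq-L2}
\|Z_k(t)\|_2\le Ce^t\qquad\text{for all }t\in\RR\text{ and }k\in\{*,2,3,\dots\}.
\end{equation}

\subsection{The exponent}
For $\lambda>0$ set
\[
\nu_\lambda(n)=\sum_{|v|=n}\EE e^{-\lambda\sigma_v},\qquad
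S(\lambda)=\sum_{n\ge0}\nu_\lambda(n)
=\lambda\int_0^\infty e^{-\lambda t}\,\EE Z_2(t)\,dt .
\]
By \eqref{eq-sigma}, $\nu_\lambda(n)\le\lambda^{-n}$. We write $\widehat S$ for
the function $S$ of the planted version, and we define
\[
\mu=\inf\{\lambda>0:\widehat S(\lambda)<\infty\}.
\]
The next two lemmas are proved in Appendix~\ref{app-lemmas}.

\begin{lem}\label{lem-bounds}
We have $\sqrt2-1\le\mu\le0.77$.
\end{lem}

\subsection{Growth of a single vertex}
Fix $v$ and omit it from the notation. Let $G(x)=\#\{i:\Gamma_i\le x\}$ and
$\Theta_1=0$. For $d\ge2$ set
\[
\Theta_d=\min\Big\{\Theta_{d-1}+\frac{E_d}d,\ \Gamma_{d-1}\Big\},\qquad
\ell_d=d-1-G(\Theta_d),\qquad
\ell'_d=d-1-G\Big(\sum_{j=2}^d\frac{E_j}j\Big).
\]
These quantities depend only on $\omega_v$, and
$\max\{0,\ell'_d\}\le\ell_d<d$. We call an index $i\ge1$ \emph{safe} if
$\ell_d\ge1$ for all $d\ge i+1$. Let $J$ be the number of unsafe indices.

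\begin{lem}[Exact rate, uniformly in the interaction]\label{lem-single}
\leavevmode
\begin{itemize}
\item[(a)] While $v$ has degree $d$, we have $L_v\ge\ell_d$, and $v$ keeps this
degree for a time at most $E_d/\ell_d$. For the root of the original version,
the same holds with $\ell'_d$ in place of $\ell_d$, provided $\ell'_d>0$.
\item[(b)] We have $\PP(\ell'_d\le d-1-x)\le d\,2^{-x}$. Almost surely
$\ell'_d=d-O(\log d)$, and the series $\sum_d(E_d/\ell_d-1/d)$ and
$\sum_d(E_d/\ell'_d-1/d)$, started from a large enough index, converge.
\item[(c)] $\EE J\le3/4$. In particular $\PP(J=0)\ge1/4$.
\end{itemize}
\end{lem}

A vertex without children has clock speed at least $1/2$. Hence the vertices
$1,11,111,\dots$ are all born. By (c), infinitely many of them have $J=0$. Such
a vertex always has a leaf, so its clock speed is at least $1/(c_v+2)$.
Consequently,
\begin{equation}\label{eq-fertile}
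\text{a.s.\ there are vertices of arbitrarily large depth all of whose children are born.}
\end{equation}

\subsection{Sealed vertices and the renewal structure}
Let $K\ge1$ be a constant, to be fixed in Proposition~\ref{prop-gap}. The index
$i$ is \emph{good} for $u$ if
\[
\sum_{j=i+1}^d\frac{E_{u,j}}{\ell_{u,j}}\le\log(Kd)\qquad\text{for all }d\ge i+1 .
\]
By Lemma~\ref{lem-single}(b), a safe index is a.s.\ good once $K$ is large
enough. Moreover, for fixed $K$, a.s.\ all large indices are good.

Let $\cR=\{(s,y):y\le Ke^{-s}\}$, a region of area $K$. We say that $v=ui$, with
$u\ne\varnothing$, is \emph{sealed} if $i$ is good for $u$ and $\Pi_v(\cR)=0$.
This is a property of $\omega_u$ and $\Pi_v$ alone. Almost surely, every
$u\neq\varnothing$ has infinitely many sealed children in $\UU$.

Suppose that $v=ui$ is sealed and born. At time $\sigma_v$ the degree of $u$ is
at least $i+1$. If it equals $d$ at time $\sigma_v+s$, then $s\le\log(Kd)$ by
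Lemma~\ref{lem-single}(a). Thus $1/d_u(\sigma_v+s)\le Ke^{-s}$, and $v$ never
receives a leaf from $u$. Let $\omega^{(v)}$ be the family
$(\omega_{vw})_{w\in\UU}$ with $\Pi_v$ left out. It follows that, from time
$\sigma_v$ on, \emph{the subtree of $v$ is the planted version driven by
$\omega^{(v)}$}.

Fix an integer $r\ge2$. Let $\cL$ be the set of sealed vertices of depth at
least $r$ that have no sealed proper ancestor of depth at least $r$. The
\emph{block} $\cB$ is what remains of $\UU$ after removing $\cL$ and all its
descendants. The set $\cB^+=\cB\cup\cL$ consists of the root and of the children
of the vertices of $\cB$. Whether $v$ lies in $\cB$, or in $\cL$, is decided by
$\Pi_v$ and by the noises of the proper ancestors of $v$. In particular
$\{v\in\cB^+\}\in\cO_v$.

Let $\cG_0$ be generated by $\cB$, $(\omega_w)_{w\in\cB}$ and
$(\Pi_v)_{v\in\cL}$. These data can be revealed generation by generation without
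looking at any $\omega^{(v)}$ with $v\in\cL$. Hence, given $\cG_0$, the families
$\omega^{(v)}$, $v\in\cL$, are independent and have their original law.

List the born vertices of $\cL$ as $V_1,V_2,\dots$ in order of birth. Set
$s_j=\sigma_{V_j}$ and $\cG_j=\cG_{j-1}\vee\sigma(\omega^{(V_j)})$. If there is
no $j$-th vertex, set $s_j=\infty$ and use an auxiliary independent family.
Before time $s_j$, the core contains only vertices of $\cB$ and of the subtrees
of $V_1,\dots,V_{j-1}$. By induction on $j$, we obtain that
\begin{equation}\label{eq-predictable}
(V_j,s_j)\text{ is $\cG_{j-1}$-measurable, and $\omega^{(V_j)}$ is independent
of $\cG_{j-1}$ and has its original law.}
\end{equation}
Let $Z_k^0$ count only the vertices of $\cB$, and let $Z^{(j)}_k$ be the count
in the planted version driven by $\omega^{(V_j)}$. Then
\begin{equation}\label{eq-decomp}
Z_k(t)=Z_k^0(t)+\sum_jZ_k^{(j)}(t-s_j),\qquad k\in\{*,2,3,\dots\}.
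\end{equation}
Unlike in a branching process, $Z_k^0$ and the times $s_{j+1},s_{j+2},\dots$ do
depend on $\omega^{(V_j)}$. We set $m(\lambda)=\EE\sum_je^{-\lambda s_j}$. The
following estimate is proved in Appendix~\ref{app-gap}.

\begin{prop}[The block grows more slowly than the core]\label{prop-gap}
There are $K\ge1$ and $\lambda_1\in(0,\mu)$ such that, for both versions and
every $r\ge2$,
\[
\EE\sum_{v\in\cB^+}e^{-\lambda_1\sigma_v}<\infty .
\]
Moreover, in the planted version $m(\mu)=1$ for every $r\ge2$.
\end{prop}

\section{Asymptotic behavior of $X_n$ and $X_{n,k}$}\label{sec-global}

The right side of \eqref{eq-decomp} has two parts. By
Proposition~\ref{prop-gap}, the block contributes at most of order
$e^{\lambda_1t}$ and acts as a remainder. The sum over the sealed subtrees
reproduces the order $e^{\mu t}$, because $m(\mu)=1$. Since the tree has about
$\zeta e^t$ vertices, this leads to the order $n^\mu$. The proofs for this
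section are in Appendix~\ref{app-proofs}.

\begin{thm}[Size of the core]\label{thm-core}
There are a constant $\eta>0$ and a random variable $W$, with $0<W<\infty$ a.s.,
such that
\[
X_n=Wn^\mu+O(n^{\mu-\eta})\qquad\text{a.s.}
\]
The exponent satisfies $\sqrt2-1\le\mu\le0.77$. Moreover $\PP(W<x)>0$ for every
$x>0$, so $W$ is not constant.
\end{thm}

A growing vertex needs a time of about $\log k$ to reach degree $k$. During this
time the core is multiplied by $k^\mu$. This explains the exponent in the next
result.

\begin{thm}[Degree distribution of the core]\label{thm-degrees}
There are constants $p_k>0$, $k\ge2$, with $\sum_kp_k=1$, such that
$X_{n,k}/X_n\to p_k$ a.s. There is a constant $b\in(0,\infty)$ such that
\[
p_k\sim\mu b\,k^{-1-\mu}\qquad\text{as }k\to\infty .
\]
\end{thm}

Both theorems rest on a statement in continuous time. With all expectations
taken in the planted version, set
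\begin{equation}\label{eq-q}
Q=\EE\sum_{v\in\cB}e^{-\mu\sigma_v},\qquad
q_k=\frac1Q\,\EE\sum_{v\in\cB}e^{-\mu\tau_{v,k}},\qquad
b=q_*=\frac1Q\,\EE\sum_{v\in\cB}\xi_v^\mu .
\end{equation}

\begin{prop}\label{prop-cont}
Let $r$ be large enough. There are $\eta>0$ and, in each version, a random
variable $W_0\in(0,\infty)$ such that, for every $k\in\{*,2,3,\dots\}$,
\[
e^{-\mu t}Z_k(t)=q_kW_0+O(e^{-\eta t})\qquad\text{as $t\to\infty$, a.s.\ and in }L^1 .
\]
\end{prop}

\section{Asymptotic behavior of $D_{n,i}$}\label{sec-specific}

The limit $H_i=\lim_nD_{n,i}/n$ exists a.s., as shown in \cite{ABD}. It equals
$\xi_v/\zeta$ if the vertex $i$ enters the core with label $v$, and it is zero
if $i$ remains a leaf.

\subsection{Statement of the results}

\begin{thm}[No intermediate growth]\label{thm-dichotomy}
Almost surely, for every $i$, either $\sup_nD_{n,i}<\infty$ or $H_i>0$.
\end{thm}

\begin{thm}[Zipf law for the hubs]\label{thm-hubs}
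With $W$ and $b$ as in Section~\ref{sec-global}, almost surely
\[
\#\{i:H_i>x\}\sim bWx^{-\mu}\qquad\text{as }x\downarrow0 .
\]
Equivalently, the $j$-th largest of the $H_i$ is asymptotic to $(bW/j)^{1/\mu}$.
\end{thm}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm-dichotomy}]
If $d_v$ is unbounded, all the times $\tau_{v,k}$ are finite. By
Lemma~\ref{lem-single}(a) and (b), for a large enough random $k_0$,
\[
\tau_{v,k}\le\tau_{v,k_0}+\sum_{d=k_0}^{k-1}\frac{E_{v,d}}{\ell'_{v,d}}=\log k+O(1).
\]
Hence $\xi_v=\lim_kke^{-\tau_{v,k}}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hubs}]
By Proposition~\ref{prop-cont},
$\#\{i:H_i>x\}=Z_*(-\log(\zeta x))\sim bW_0\zeta^{-\mu}x^{-\mu}$. The proof of
Theorem~\ref{thm-core} shows that $W=W_0\zeta^{-\mu}$.
\end{proof}

\section{Final remarks and open directions}\label{sec-final}

We have characterized $\mu$ as the root of $m(\lambda)=1$, but we have not
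computed it. The value $0.566$ of \cite{KR17} remains a numerical estimate.
Lemma~\ref{lem-bounds} uses test functions of one vertex, and functions of
larger neighborhoods may give a narrower interval. We have not identified the
law of $W$.

It would be interesting to treat walks of more than one step, and newcomers that
bring more than one edge. In the first case a hub need not have a finite total
influence on its neighbors. In the second, one edge no longer separates the
graph. Both cases require a different notion of sealed vertex.

\appendix

\section{Technical lemmas on a single vertex}\label{app-lemmas}

\begin{proof}[Proof of Lemma~\ref{lem-bounds}]
In the planted version, let $F(t)=\sum_vf(L_v(t),d_v(t))$, summed over the born
vertices, with $f$ bounded. The total jump rate is at most $N(t)$, so Dynkin's
formula applies. A vertex in state $(L,d)$ contributes to the drift of $F$ the
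quantity
\[
R\,\big[f(L+1,d+1)-f(L,d)\big]+\frac Ld\,\big[f(L-1,d)-f(L,d)+f(1,2)\big],
\]
where $L\le R\le L+(d-L)/2$, $d-L\ge1$ and $d\ge2$.

For the lower bound, let $a=\sqrt2-1$ and $f(L,d)=L/(d+a)$. Then $a^2+2a=1$ and
$f(1,2)=a$. The first bracket is positive, so the contribution is at least
\[
f(L,d)\Big[\frac{d-L+a}{d+1+a}-\frac1d+\frac{a(d+a)}d\Big]
\ge f(L,d)\Big[a+\frac{1+a}{d+1+a}-\frac{2a}d\Big]\ge af(L,d).
\]
The last step uses $d(1-a)\ge2(1-a)=2a(1+a)$. Thus
$\EE Z_2(t)\ge\EE F(t)\ge ae^{at}$, and $\mu\ge a$.

For the upper bound, let $f=1+x$, where $x=L/d$. We have $R\le d(1+x)/2$, and
the first bracket is at most $(1-x)/d$. The contribution is therefore at most
$(1-x^2)/2+3x/2$. This is at most $0.77(1+x)$, because
$0.73x-x^2/2\le0.73^2/2<0.27$. Thus $\EE Z_2(t)\le\EE F(t)\le\frac32e^{0.77t}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-single}]
(a) While the degree is $d$, the clock advances by at most $E_d/d$. It also
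cannot pass $\Gamma_{d-1}$, since $L_v=0$ once $d-1$ children are born. By
induction, $\theta_v\le\Theta_d$ while the degree is $d$. Hence
$c_v\le G(\Theta_d)$ and $L_v\ge\ell_d$. The clock speed is then at least
$\ell_d/d$, which gives the bound on the time. For the root of the original
version, use only $\theta_v\le\sum_{j\le d}E_j/j$.

(b) We first prove the rough bound. With $Y=\sum_{j=2}^dE_j/j$ we have
\[
\EE2^{G(Y)}=\EE e^Y=\prod_{j=2}^d\frac j{j-1}=d .
\]
Markov's inequality gives the tail estimate, and the Borel--Cantelli lemma gives
$\ell'_d=d-O(\log d)$. We then insert this bound into the series:
\[
\frac{E_d}{\ell'_d}-\frac1d=\frac{E_d-1}d+O\Big(\frac{E_d\log d}{d^2}\Big).
\]
The first terms on the right are independent and centered, with summable
variances. The second terms are a.s.\ summable. The same argument applies to
$\ell_d$.

(c) Consider the Markov chain on pairs $(L,d)$ that starts from $(1,2)$ and
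moves as follows. From $(L,d)$ with $L\ge1$, it steps \emph{down} to $(L-1,d)$
with probability $1/(d+1)$, and to $(L+1,d+1)$ otherwise. From $(0,d)$ it moves
to $(1,d+1)$.

This chain is obtained by reading the points $\Gamma_i$ in the successive
intervals $(\Theta_{d-1},\Theta_d]$, each point being a down step. Indeed, the
next point, of rate $1$, comes before the end of the interval, of rate $d$, with
probability $1/(d+1)$. The chain visits $(0,d)$ if and only if $\ell_d=0$, and
it has then made $d-1$ down steps. So $i$ is unsafe if and only if the chain
visits $\{L=0\}$ at or after its $i$-th down step.

For $L\ge1$, the function $d^{-L}$ is superharmonic:
\[
\frac{d^{1-L}}{d+1}+\frac d{(d+1)^{L+2}}\le d^{-L}\,\frac{d(d+2)}{(d+1)^2}\le d^{-L}.
\]
Hence, from $(L,d)$, the chain visits $\{L=0\}$ with probability at most
$d^{-L}$. It follows that $\EE J$ is at most the expected sum, along the chain,
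of $g(L,d)=\ind_{\{L\ge1\}}d^{1-L}/(d+1)$.

Let $\Phi(L,d)=\frac32Ld^{-L}$ for $L\ge1$, and $\Phi(0,d)=\Phi(1,d+1)$. Let $P$
be the transition operator. We claim that $g+P\Phi\le\Phi$ on the reachable
states. For $L=0$ this is an equality. For $L\ge1$, multiply by
$\frac23(d+1)d^L$ and put $x=d/(d+1)$. The claim becomes
\[
x\,\ind_{\{L=1\}}+(L+1)x^{L+1}\le L+d/3 .
\]
If $L\ge2$, then $d\ge3$ and the inequality holds. If $L=1$, the left side is
less than $3$, which settles $d\ge6$. For $d=2,3,4,5$ the left side equals
$\frac{14}9,\frac{15}8,\frac{52}{25},\frac{20}9$, and the right side equals
$\frac53,2,\frac73,\frac83$. This proves the claim. Since $\Phi\ge0$, we obtain
$\EE J\le\Phi(1,2)=3/4$.
\end{proof}

\section{A general result for recursions with predictable delays}\label{app-general}

Let $(\cG_j)_{j\ge0}$ be a filtration and let $(Y(t))_{t\in\RR}$ be a measurable
process. For $j\ge1$, let $s_j\in[0,\infty]$ be $\cG_{j-1}$-measurable. Let
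$Y_j$ be a $\cG_j$-measurable copy of $Y$ that is independent of $\cG_{j-1}$.
Suppose that, for each $t$,
\begin{equation}\label{eq-recursion}
Y(t)=Y^0(t)+\sum_je^{-\mu s_j}Y_j(t-s_j)\qquad\text{a.s.}
\end{equation}
The process $Y^0$ may depend on all the other variables.

\begin{thm}\label{thm-general}
Let $1<p\le2$ and $0<\eta<\mu$. Assume that $\sup_{s\le t}\|Y(s)\|_p<\infty$ for
every $t$, and that
\begin{itemize}
\item[(i)] $\|Y^0(t)\|_p+|\EE Y(t)|\le C_0e^{-\eta t}$ for all $t\in\RR$;
\item[(ii)] $C_1=\|\sum_je^{-(\mu-\eta)s_j}\|_p<\infty$;
\item[(iii)] $\EE\sum_je^{-p(\mu-\eta)s_j}\le1/32$.
\end{itemize}
Then $\|Y(t)\|_p\le2C_0(1+C_1)e^{-\eta t}$ for all $t$.
\end{thm}

\begin{proof}
Let $a(t)=\EE Y(t)$, $y(t)=\EE|Y(t)|^p$ and $C_2=C_0(1+C_1)$. Write
\[
Y(t)=\Big[Y^0(t)+\sum_je^{-\mu s_j}a(t-s_j)\Big]
+\sum_je^{-\mu s_j}\big(Y_j(t-s_j)-a(t-s_j)\big).
\]
By (i) and (ii), the bracket has $L^p$ norm at most $C_2e^{-\eta t}$. The terms
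of the last sum are martingale differences for $(\cG_j)$. The $j$-th term has
$p$-th absolute moment at most $2^p\,\EE[e^{-p\mu s_j}y(t-s_j)]$. By
Theorem~\ref{thm-vBE} and Fatou's lemma,
\[
y(t)\le2^{p-1}C_2^pe^{-p\eta t}+16\,\EE\sum_je^{-p\mu s_j}y(t-s_j).
\]
The quantity $\bar y(t)=\sup_{s\le t}e^{p\eta s}y(s)$ is finite. By (iii), it
satisfies $\bar y(t)\le2^{p-1}C_2^p+\bar y(t)/2$. Hence
$\bar y(t)\le(2C_2)^p$.
\end{proof}

\section{Proof of Proposition~\ref{prop-gap}}\label{app-gap}

The proof has four steps. The first two show that a long line of descent has
many opportunities to be sealed. The third shows that it is unlikely to miss all
of them. The fourth compares the growth rates.

\smallskip\noindent\emph{Step 1 (Choice of the constants).}
Let $A>0$ and $v\ne\varnothing$. Up to age $A$, the clock of $v$ is at most $A$.
So $v$ has at most $G_v(A)$ children, and rule (R3) causes at most
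\[
n_v=\Pi_v\big((0,A]\times(0,1]\big)+\Pi'_v\big((0,A]\times(0,G_v(A)]\big)
\]
jumps. Every other jump, from $j$ to $j+1$, uses an amount $E_{v,j}/j$ of clock
time. Hence $d_v(\sigma_v+A)\le\bar d_v$, where
\[
\bar d_v=\min\Big\{d:\ \sum_{j=2}^d\frac{E_{v,j}}j>A+n_v\sup_j\frac{E_{v,j}}j\Big\}
\]
is an a.s.\ finite function of $\omega_v$. Given $M\ge2$, we call a vertex
$v\in\UU$ \emph{wild} if $\bar d_v>M$ or if $\Pi_v$ has a point in
$\cR\cap\{s>A\}$. The probability of being wild can be made arbitrarily small by
taking first $A$ and then $M$ large.

We have $\sum_i\EE e^{-\Gamma_i/3}=3$. By dominated convergence and
Lemma~\ref{lem-single},
\[
\lim_{K\to\infty}\sum_i\EE\big[e^{-\Gamma_i/3};\ i\text{ is not good}\big]\le\EE J\le\tfrac34 .
\]
Fix $K$ such that this sum is less than $0.8$. Let $z=1/100$ and
\[
\rho_1=\sum_i\EE\Big[e^{-\Gamma_i/3}\,z^{\ind\{i\text{ good}\}-2\cdot\ind\{\text{wild}\}}\Big],
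\qquad
\rho_2=\EE\big[z^{-2\cdot\ind\{\text{wild}\}}\big]\ge1 .
\]
As the probability of being wild tends to zero, $\rho_2$ tends to $1$ and
$\rho_1$ tends to a limit smaller than $0.83$. Fix $A$ and $M$ such that
$\rho_1\rho_2\le0.9$. Finally, fix $\varepsilon>0$ such that
$0.9\,z^{-\varepsilon}\le0.95$. None of these constants depends on $r$.

\smallskip\noindent\emph{Step 2 (Most lines have many eligible indices).}
Let $v=i_1\cdots i_n$ be born. We call $j\in\{2,\dots,n\}$ \emph{eligible} if
\begin{itemize}
\item[(E1)] $i_j$ is good for $v_{j-1}$;
\item[(E2)] $\Pi_{v_j}$ has no point in $\cR\cap\{s>A\}$;
\item[(E3)] up to time $\sigma_{v_j}+A$, the degrees of $v_j$ and, once born, of
its first child $v_j1$ are at most $M$.
\end{itemize}
Let $\kappa(v)$ be the number of eligible indices. Let $n_1$ be the number of
$j\in\{1,\dots,n\}$ that satisfy (E1). Let $n_2$ be the number of wild vertices
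in the set $\{v_0,\dots,v_n\}\cup\{v_11,\dots,v_n1\}$. Conditions (E2) and (E3)
hold if neither $v_j$ nor $v_j1$ is wild. A wild vertex therefore spoils at most
two indices, and $\kappa(v)\ge n_1-1-2n_2$.

We now use \eqref{eq-sigma} and the independence of the noises. After summation
over $i_j$, each of the vertices $v_{j-1}$, $1\le j\le n$, contributes a factor
$\rho_1$. Each of the remaining vertices of the set, at most $n+1$ in number,
contributes a factor $\rho_2$. Thus, for $\lambda\ge1/3$,
\[
\sum_{|v|=n}\EE\big[e^{-\lambda\sigma_v}z^{\kappa(v)}\big]\le z^{-1}\rho_1^n\rho_2^{n+1}.
\]
Consequently
\begin{equation}\label{eq-few}
\sum_{|v|=n}\EE\big[e^{-\lambda\sigma_v};\ \kappa(v)<\varepsilon n\big]\le C\,0.95^n .
\end{equation}

\smallskip\noindent\emph{Step 3 (Each eligible index has a fixed chance of being
sealed).}
Fix $v$ with $|v|=n$. Let $I$ be the set of the even, or of the odd, integers in
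$[r,n]$. Let $\mathcal H$ be generated by the whole trajectory
$(\sigma_w,d_w(\cdot))_{w\in\UU}$ of the core and by the noises of all the
vertices other than $v_j$, $j\in I$. We describe the conditional law, given
$\mathcal H$ and on $\{\sigma_v<\infty\}$, of the processes $\Pi_{v_j}$,
$j\in I$, in the strip $\{y\le K\}$.

Condition first on the noises of the other vertices. The trajectories of those
vertices are then non-anticipating functions of the jumps of the $v_j$,
$j\in I$. Set
\[
h_j=\frac1{d_{v_{j-1}}},\qquad R_j=L_{v_j}+\sum_{i\le c_{v_j}}\frac1{d_{v_ji}} .
\]
Once born, $v_j$ has children at rate $L_{v_j}/d_{v_j}$, and its degree jumps at
rate $R_j$ for reasons other than $\Pi_{v_j}$. The points of $\Pi_{v_j}$ arrive
with intensity $ds\,dy$, and they cause a jump exactly when $y\le h_j$. The
following procedure produces a marked point process with the same intensities.
\begin{itemize}
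\item[(1)] Generate the whole trajectory of the core, letting the degree of
$v_j$ jump at rate $R_j+h_j$.
\item[(2)] Independently for each such jump, with probability $h_j/(R_j+h_j)$,
place a point of $\Pi_{v_j}$ at the corresponding age, with height uniform in
$(0,h_j]$.
\item[(3)] Fill the regions $\{h_j<y\le K\}$ with independent unit Poisson
processes.
\end{itemize}
By Theorem~\ref{thm-jacod}, the two descriptions have the same law. So (2) and
(3) give the required conditional law. In particular, given $\mathcal H$, the
restrictions of the $\Pi_{v_j}$, $j\in I$, to $\cR\cap\{s\le A\}$ and to
$\cR\cap\{s>A\}$ are all independent.

Let $\mathcal H'$ be generated by $\mathcal H$ and the restrictions to
$\cR\cap\{s>A\}$. The time $\sigma_v$ is $\mathcal H'$-measurable. So is the set
of eligible $j\in I$, because $j-1\notin I$.

Let $j\in I$ be eligible. Up to age $A$, the degree of $v_j$ jumps fewer than
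$M$ times. At each of these jumps $h_j\le1/2$. Also $R_j\ge1/M$, because either
$v_j$ has a leaf, or its first child is born and has degree at most $M$. So in
(2) each jump produces no point with probability at least $2/(M+2)\ge1/M$. In
(3), the region $\cR$ receives no point with probability at least $e^{-K}$.

Hence, given $\mathcal H'$, the vertices $v_j$ with $j\in I$ eligible are sealed
independently, each with probability at least $\delta=e^{-K}M^{-M}$. If one of
them is sealed, then $v\notin\cB$.

If $\kappa(v)\ge\varepsilon n$, one of the two choices of $I$ contains at least
$(\varepsilon n-r)/2$ eligible indices. Define $c>0$ by
$e^{-c}=(1-\delta)^{\varepsilon/2}$. Together with \eqref{eq-few}, we obtain,
for $\lambda\ge1/3$,
\begin{equation}\label{eq-gap}
\sum_{|v|=n}\EE\big[e^{-\lambda\sigma_v};\ v\in\cB\big]
\le C\,0.95^n+2(1-\delta)^{-r/2}e^{-cn}\nu_\lambda(n).
\end{equation}

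\smallskip\noindent\emph{Step 4 (Conclusion).}
Let $S^0(\lambda)=\EE\sum_{v\in\cB}e^{-\lambda\sigma_v}$. By
\eqref{eq-predictable}, we have in $[0,\infty]$
\begin{equation}\label{eq-S}
S(\lambda)=S^0(\lambda)+m(\lambda)\widehat S(\lambda),
\end{equation}
and $m(\lambda)>0$ by \eqref{eq-fertile}. Let
$\mu'=\inf\{\lambda:S(\lambda)<\infty\}$. By \eqref{eq-S} and
Lemma~\ref{lem-bounds}, $1/3<\mu\le\mu'\le1$.

Choose $a\in(0,1)$ such that $3^ae^{-c}<1$. Then choose $\lambda>\mu'$ so close
to $\mu'$ that $\lambda_1=a/3+(1-a)\lambda<\mu'$. By H\"older's inequality,
\[
\nu_{\lambda_1}(n)\le\nu_{1/3}(n)^a\,\nu_\lambda(n)^{1-a}\le3^{an}S(\lambda)^{1-a}.
\]
So \eqref{eq-gap} gives $S^0(\lambda_1)<\infty$, and $\lambda_1$ does not depend
on $r$. The points $\Gamma_{v,i}$ are independent of $\sigma_v$ and of
$\{v\in\cB\}$, and $\sigma_{vi}\ge\sigma_v+\Gamma_{v,i}$. Therefore
\[
m(\lambda_1)\le\EE\sum_{v\in\cB^+}e^{-\lambda_1\sigma_v}\le1+S^0(\lambda_1)/\lambda_1<\infty .
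\]
By \eqref{eq-S}, $S$ is finite to the right of $\max\{\lambda_1,\mu\}$. Since
$\lambda_1<\mu'$, this forces $\mu'=\mu$. The first assertion follows by taking
the larger of the values of $\lambda_1$ obtained for the two versions.

Now consider the planted version, where $S=\widehat S$. For $\lambda>\mu$,
relation \eqref{eq-S} gives $m(\lambda)<1$. So $m(\mu)\le1$. Suppose that
$m(\mu)<1$. By continuity, $m(\lambda)<1$ for some $\lambda\in(\lambda_1,\mu)$.
The finite quantity $S_T=\EE\sum_ve^{-\lambda\sigma_v}\ind_{\{\sigma_v\le T\}}$
satisfies $S_T\le S^0(\lambda)+m(\lambda)S_T$. Letting $T\to\infty$ gives
$\widehat S(\lambda)<\infty$, which contradicts the definition of $\mu$. \qed

\section{Proof of the results in Section~\ref{sec-global}}\label{app-proofs}

\begin{proof}[Proof of Proposition~\ref{prop-cont}]
\emph{Step 1 (Moments of the block).}
Let $Z^+(t)$ be the number of vertices of $\cB^+$ born by time $t$. Then
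$Z_k^0\le Z^+$ for $k\ge2$. By Proposition~\ref{prop-gap}, \eqref{eq-yule} and
Jensen's inequality,
\[
\EE Z^+(t)\le Ce^{\lambda_1t},\qquad
\EE Z_*^0(t)\le e^{\lambda_1t}\,\EE\sum_{v\in\cB^+}\xi_v^{\lambda_1}\le Ce^{\lambda_1t}.
\]
Choose $\gamma\in(0,1)$ such that $\lambda_2=(1-\gamma)\lambda_1+\gamma<\mu$,
and define $p\in(1,2)$ by $1/p=1-\gamma/2$. Interpolation between these bounds
and \eqref{eq-L2} gives, for all $t$ and $k$,
\begin{equation}\label{eq-Lp}
\|Z^+(t)\|_p+\|Z_k^0(t)\|_p\le C\min\{e^{\lambda_2t},e^t\}.
\end{equation}
The constant $C$ depends on $r$, but $p$ and $\lambda_2$ do not. Let
$\lambda_3=(1+p)\mu/2>\mu$. Since $\widehat S(\lambda_3)<\infty$, we can fix $r$
such that, in the planted version,
\[
m(\lambda_3)\le\sum_{n\ge r}\nu_{\lambda_3}(n)\le1/32 .
\]

\emph{Step 2 (Means).}
In the planted version, $F=\EE\sum_je^{-\mu s_j}\delta_{s_j}$ is a probability
measure with an exponential moment, by Proposition~\ref{prop-gap}. It is
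absolutely continuous, because births occur at total rate at most $Z_2(t)$. Let
$\beta$ be its mean. Set $y_k(t)=e^{-\mu t}\EE Z_k(t)$ and
$z_k(t)=e^{-\mu t}\EE Z^0_k(t)$. By \eqref{eq-predictable} and
\eqref{eq-decomp}, $y_k=z_k+F*y_k$. Since $\lambda_2<\mu<1$, the bounds
\eqref{eq-L2} and \eqref{eq-Lp} allow us to apply Theorem~\ref{thm-stone}. By
\eqref{eq-q}, $\int_\RR z_k=Qq_k/\mu$. Hence, for some $\eta>0$,
\begin{equation}\label{eq-means}
y_k(t)=\frac Q{\mu\beta}\,q_k+O(e^{-\eta t})\qquad\text{as }t\to\infty .
\end{equation}
We decrease $\eta$ so that $\mu-\eta>\lambda_2$ and $p(\mu-\eta)\ge\lambda_3$.

\emph{Step 3 (Convergence).}
For $h\in[0,1]$ let
\[
Y(t)=e^{-\mu(t+h)}Z_k(t+h)-q_ke^{-\mu t}Z_2(t).
\]
In the planted version, $Y$ satisfies \eqref{eq-recursion}, with $Y^0$ defined
in the same way from $Z^0_k$ and $Z^0_2$. We check the assumptions of
Theorem~\ref{thm-general}, uniformly in $h$. The bound on
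$\sup_{s\le t}\|Y(s)\|_p$ follows from \eqref{eq-L2}. Condition (i) follows from
\eqref{eq-L2}, \eqref{eq-Lp} and \eqref{eq-means}, because $q_2=1$. Condition
(ii) follows from \eqref{eq-Lp} and
\[
\sum_je^{-(\mu-\eta)s_j}\le\sum_{n\ge0}e^{-(\mu-\eta)n}Z^+(n+1).
\]
Condition (iii) follows from the choice of $r$. We conclude that
$\EE|Y(t)|\le Ce^{-\eta t}$ for all $t\in\RR$.

In the original version, \eqref{eq-recursion} holds with planted processes
$Y_j$. By \eqref{eq-predictable},
\[
\EE|Y(t)|\le\EE|Y^0(t)|+Cm(\mu-\eta)e^{-\eta t}\le Ce^{-\eta t}.
\]

In either version, the choice $k=2$, $h=1$ shows that $e^{-\mu n}Z_2(n)$
converges in $L^1$ to a limit $W_0$, with error $O(e^{-\eta n})$. General $k$
and $h$ then give
\[
\EE|e^{-\mu t}Z_k(t)-q_kW_0|\le Ce^{-\eta t}\qquad(t\ge0).
\]
Let $t_j=(3/\eta)\log j$. The expected errors at the times $t_j$, multiplied by
$j$, are summable. So the error at $t_j$ is a.s.\ $O(1/j)$. Since $Z_k$ is
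non-decreasing and $t_{j+1}-t_j=O(1/j)$, the error at time $t$ is a.s.\
$O(e^{-\eta t/3})$. This is the asserted estimate, after renaming $\eta$.

\emph{Step 4 (Positivity).}
In the planted version, $\EE W_0=Q/(\mu\beta)>0$. Let $W_0^{(v)}$ be the limit
for the planted version driven by $\omega^{(v)}$. For fixed $u\ne\varnothing$,
the events $\{\Pi_{ui}(\cR)=0,\ W_0^{(ui)}>0\}$, $i\ge1$, are independent and
have the same positive probability. All large $i$ are good for $u$. Hence a.s.\
every $u\neq\varnothing$ has a sealed child $v$ with $W_0^{(v)}>0$. By
\eqref{eq-fertile}, some such $v$ is born. Then
$W_0\ge e^{-\mu\sigma_v}W_0^{(v)}>0$, in either version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-core}]
For the Yule process, $\|e^{-t}N(t)-\zeta\|_2\le Ce^{-t/2}$. The argument at the
end of Step~3 gives $e^{-t}N(t)=\zeta+O(e^{-t/6})$ a.s. Now evaluate
Proposition~\ref{prop-cont} at the time when $N$ reaches $n$. With
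$W=W_0\zeta^{-\mu}$ and a possibly smaller $\eta$, we obtain, for each $k\ge2$,
\begin{equation}\label{eq-discrete}
\sum_{l\ge k}X_{n,l}=q_kWn^\mu+O(n^{\mu-\eta})\qquad\text{a.s.}
\end{equation}
The case $k=2$ is the first assertion. The bounds on $\mu$ are
Lemma~\ref{lem-bounds}.

It remains to show that $W$ takes arbitrarily small values. For each $l\ge2$,
the tree $\cT_{l+1}$ is a star with positive probability. Given this event, the
later evolution is described by (R1)--(R3), with a root that starts with $l$
leaves. We use the same noises for all $l$. The bounds of
Lemma~\ref{lem-single}(a) involving $\ell'_d$ still hold for the root. By
Lemma~\ref{lem-single}(b), a.s.\ for all large $l$,
\[
\sum_{j=l}^d\frac{E_{\varnothing,j}}{\ell'_{\varnothing,j}}\le1+\log\frac dl
\quad\text{for all }d\ge l,\qquad\text{and so}\qquad
N(t)\ge d_\varnothing(t)\ge le^{t-1}\quad\text{for all }t\ge0 .
\]
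In that case, the root can give a leaf to its child $i$ only if $\Pi_i$ has a
point with $y\le e^{1-\Gamma_{\varnothing,i}-s}/l$. The total area of these
regions is $(e/l)\sum_ie^{-\Gamma_{\varnothing,i}}$, which tends to zero. Hence,
with probability tending to one, the subtree of each child $i$ is the planted
version driven by $\omega^{(i)}$. Denote the size of its core by $Z^{[i]}$. On
this event,
\[
Z_2(t)\le\bar Z(t)=1+\sum_iZ^{[i]}(t-\Gamma_{\varnothing,i})\qquad\text{for all }t.
\]
By \eqref{eq-means}, $\EE\bar Z(t)\le Ce^{\mu t}$. By Fatou's lemma,
$\bar W=\liminf_te^{-\mu t}\bar Z(t)$ is finite, and it does not depend on $l$.
With probability tending to one as $l\to\infty$, we therefore have
\[
\lim_t\frac{Z_2(t)}{N(t)^\mu}\le(e/l)^\mu\,\bar W .
\]
So $\PP(W<x\mid\cT_{l+1}\text{ is a star})\to1$ for every $x>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-degrees}]
By \eqref{eq-discrete}, $X_{n,k}/X_n\to p_k=q_k-q_{k+1}$ a.s. By dominated
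convergence, $q_k\to0$ as $k\to\infty$. Hence $\sum_kp_k=q_2=1$.

From now on we work in the planted version. On the event $J=0$ for the root,
which has positive probability, Lemma~\ref{lem-single} shows that all the
$\tau_{\varnothing,k}$ are finite and that $\xi_\varnothing>0$. By \eqref{eq-q},
$p_k>0$ and $b>0$. By \eqref{eq-yule} and Proposition~\ref{prop-gap},
$b<\infty$.

On $\{\tau_{v,k}<\infty\}$ set
\[
\Delta_{v,k}=\tau_{v,k+1}-\tau_{v,k},\qquad
U_{v,k}=(ke^{\sigma_v-\tau_{v,k}})^\mu,\qquad
U'_{v,k}=k(1-e^{-\mu\Delta_{v,k}}).
\]
Otherwise set $U_{v,k}=U'_{v,k}=0$. Then
\begin{equation}\label{eq-pk}
Q\,k^{1+\mu}p_k=\sum_v\EE\big[\ind_{\{v\in\cB\}}e^{-\mu\sigma_v}U_{v,k}U'_{v,k}\big].
\end{equation}
By \eqref{eq-yule}, $\EE[U_{v,k}^4\mid\cO_v]\le C$. By
Lemma~\ref{lem-single}(a), $U'_{v,k}\le k\min\{1,E_{v,k}/\ell_{v,k}\}$. The
right side depends only on $\omega_v$, and it is bounded in $L^4$ by the tail
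estimate in Lemma~\ref{lem-single}(b). Hence
$\EE[(U_{v,k}U'_{v,k})^2\mid\cO_v]\le C$. The term of \eqref{eq-pk} indexed by
$v$ is therefore at most $C\,\EE[e^{-\mu\sigma_v};\,v\in\cB^+]$, which is
summable over $v$. So we may let $k\to\infty$ term by term.

Fix $v$. With probability tending to one, $\ell_{v,k}\ge k-1-\sqrt k$. In that
case $c_v\le\sqrt k$ while the degree is $k$. As long as $d_v=k$ and
$c_v\le\sqrt k$, rule (R3) acts at rate at most $\sqrt k$, and rule (R2) at rate
at least $k-1-\sqrt k$. Hence the probability that the degree $k$ is reached,
but not left through (R2), tends to zero. If it is left through (R2), then
$E_{v,k}/k\le\Delta_{v,k}\le E_{v,k}/\ell_{v,k}$. It follows that
\[
U_{v,k}\big(U'_{v,k}-\mu E_{v,k}\big)\longrightarrow0
\]
in probability. This sequence is bounded in $L^2$, so it also tends to zero in
$L^1$.

The variable $E_{v,k}$ has mean one and is independent of
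$(\ind_{\{v\in\cB\}},\sigma_v,\tau_{v,k})$. The term indexed by $v$ therefore
has the same limit as $\mu\,\EE[\ind_{\{v\in\cB\}}(ke^{-\tau_{v,k}})^\mu]$. By
\eqref{eq-yule}, this limit is $\mu\,\EE[\ind_{\{v\in\cB\}}\xi_v^\mu]$. Summing
over $v$, we obtain $k^{1+\mu}p_k\to\mu b$.
\end{proof}

\section{Recalled results}\label{app-recalls}

\begin{thm}[von Bahr and Esseen \cite{vBE}]\label{thm-vBE}
Let $1\le p\le2$ and let $D_1,\dots,D_n$ be martingale differences. Then
$\EE|\sum_jD_j|^p\le2\sum_j\EE|D_j|^p$.
\end{thm}

\begin{thm}[Jacod \cite{Jac}]\label{thm-jacod}
Consider a non-explosive marked point process, with the filtration generated by
the process and by an initial $\sigma$-field. Its law is determined by the law
on the initial $\sigma$-field and by its predictable compensator.
\end{thm}

\begin{thm}[{Stone; see \cite[Section~VII.2]{Asm}}]\label{thm-stone}
Let $F$ be an absolutely continuous probability measure on $(0,\infty)$, with
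mean $\beta$ and with a finite exponential moment. Then, for some $\eta_0>0$,
the renewal measure $U=\sum_{n\ge0}F^{*n}$ is the sum of a finite measure with
tail $O(e^{-\eta_0t})$ and of a measure with bounded density
$1/\beta+O(e^{-\eta_0t})$.

Consequently, let $y$ and $z$ be measurable functions on $\RR$ with $y=z+F*y$.
Assume that $|z(t)|\le Ce^{-a|t|}$ for some $a>0$, that $y$ is bounded on each
half-line $(-\infty,t]$, and that $y$ tends to zero at $-\infty$. Then $y=U*z$
by iteration, and
\[
y(t)=\frac1\beta\int_\RR z(s)\,ds+O(e^{-\eta t})\qquad\text{as }t\to\infty,
\]
for every $\eta<\min\{a,\eta_0\}$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{ABD}
L.~Addario-Berry, S.~Briend, L.~Devroye, S.~Donderwinkel, C.~Kerriou, and G.~Lugosi.
Random friend trees. arXiv:2403.20185, 2024.

\bibitem{ACG}
G.~Aletti, I.~Crimaldi, and A.~Ghiglietti.
A multi-factorial innovation model with mean-field interaction. arXiv preprint, May 2026.

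\bibitem{Asm}
S.~Asmussen.
\emph{Applied Probability and Queues}. Springer, New York, 2nd edition, 2003.

\bibitem{AK}
K.~B. Athreya and S.~Karlin.
Embedding of urn schemes into continuous time Markov branching processes and related limit theorems.
\emph{Ann. Math. Statist.}, 39:1801--1817, 1968.

\bibitem{vBE}
B.~von Bahr and C.-G. Esseen.
Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$.
\emph{Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{BA}
A.-L. Barab\'asi and R.~Albert.
Emergence of scaling in random networks. \emph{Science}, 286:509--512, 1999.

\bibitem{Big}
J.~D. Biggins.
Uniform convergence of martingales in the branching random walk.
\emph{Ann. Probab.}, 20:137--151, 1992.

\bibitem{CJ}
C.~Cannings and J.~Jordan.
Random walk attachment graphs. \emph{Electron. Commun. Probab.}, 18, no.~77, 2013.

\bibitem{CC}
J.~T. Chayes and L.~Chayes.
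Ornstein--Zernike behavior for self-avoiding walks at all noncritical temperatures.
\emph{Comm. Math. Phys.}, 105:221--238, 1986.

\bibitem{Jac}
J.~Jacod.
Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales.
\emph{Z. Wahrsch. Verw. Gebiete}, 31:235--253, 1975.

\bibitem{Kes}
H.~Kesten.
On the number of self-avoiding walks. \emph{J. Math. Phys.}, 4:960--969, 1963.

\bibitem{KR01}
P.~L. Krapivsky and S.~Redner.
Organization of growing random networks. \emph{Phys. Rev. E}, 63:066123, 2001.

\bibitem{KR17}
P.~L. Krapivsky and S.~Redner.
Emergent network modularity. \emph{J. Stat. Mech.}, 073405, 2017.

\bibitem{Ner}
O.~Nerman.
On the convergence of supercritical general (C-M-J) branching processes.
\emph{Z. Wahrsch. Verw. Gebiete}, 57:365--395, 1981.

\bibitem{PV}
R.~Pemantle and S.~Volkov.
Vertex-reinforced random walk on $\mathbf Z$ has finite range.
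\emph{Ann. Probab.}, 27:1368--1388, 1999.

\bibitem{RTV}
A.~Rudas, B.~T\'oth, and B.~Valk\'o.
Random trees and general branching processes.
\emph{Random Structures Algorithms}, 31:186--202, 2007.

\bibitem{SK}
J.~Saram\"aki and K.~Kaski.
Scale-free networks generated by random walkers. \emph{Physica A}, 341:80--86, 2004.

\bibitem{SZ}
A.-S. Sznitman and M.~Zerner.
A law of large numbers for random walks in random environment.
\emph{Ann. Probab.}, 27:1851--1869, 1999.

\end{thebibliography}

\end{document}
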